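\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}_{n,\ell}}
\newcommand{\Gst}{G(\mathbf s,\mathbf t)}

\title{The Maximum Number of Cycles of a Given Length\\ in a Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cycles of length $\ell$ can an $n$-vertex planar graph contain? This question of Hakimi and Schmeichel from 1979 has been answered exactly for $\ell\le5$, while for longer cycles only the leading term was known. We give the exact answer for every $\ell\ge6$ and all sufficiently large $n$, and we describe all extremal graphs.
\end{abstract}

\section{Introduction}

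Euler's formula tells us how many edges a planar graph can have. The corresponding problem for cycles was raised by Hakimi and Schmeichel~\cite{HS}. Write $f(n,H)$ for the largest number of subgraphs isomorphic to $H$ in a planar graph on $n$ vertices. They found $f(n,C_3)$ and $f(n,C_4)$, showed that $f(n,C_\ell)=\Theta(n^{\lfloor\ell/2\rfloor})$, and conjectured the value of $f(n,C_5)$. Their conjecture was proved by Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ}: we have $f(n,C_5)=2n^2-10n+12$ for $n\ge8$. For $n\ge12$ the only extremal graph is the bipyramid $D_n$, the join of $C_{n-2}$ with two nonadjacent vertices.

For longer cycles the known results are asymptotic. Cox and Martin~\cite{CM1,CM2} reduced the even case to a problem on weighted graphs and solved it for lengths up to $12$. Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} solved it in general. Heath, Martin and Wells~\cite{HMW} found a reduction for odd cycles and treated lengths $7$ and $9$, and Liu and Wu~\cite{LW} recently completed the odd case. Together these papers show that, for $k\ge3$,
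\[
f(n,C_{2k})=(n/k)^k+O(n^{k-1/5})\quad\text{and}\quad f(n,C_{2k+1})=2k(n/k)^k+O(n^{k-1/5}).
\]

We determine $f(n,C_\ell)$ exactly for every $\ell\ge6$ and large $n$. Put $k=\lfloor\ell/2\rfloor$, and take $D_{k+2}$ with \emph{rim} $x_1x_2\dots x_kx_1$ and \emph{poles} $p,q$. The $x_i$ are called \emph{hubs}, and their indices are read modulo $k$. In each face $px_ix_{i+1}$ place a path on $s_i\ge0$ new vertices, join all of them to $x_i$ and $x_{i+1}$, and join the first to $p$. Do the same in the face $qx_ix_{i+1}$ with $t_i\ge0$ vertices and the pole $q$ (see Figure~\ref{fig}). These two paths are the \emph{legs of index $i$}. Denote the resulting triangulation by $\Gst$ and put $m_i=s_i+t_i$. It refines the construction used for the lower bound in~\cite{HMW}. Let $\G$ be the family of $n$-vertex graphs $\Gst$ such that
\begin{itemize}
\item[(i)] every leg has at least $\ell-3$ vertices;
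\item[(ii)] $|m_i-m_j|\le1$ for all $i$ and $j$;
\item[(iii)] the indices at which $m_i$ is largest are cyclically consecutive.
\end{itemize}

\begin{theorem}\label{main}
For every $\ell\ge6$ there is an $n_0(\ell)$ such that the following holds for $n\ge n_0(\ell)$. An $n$-vertex planar graph has $f(n,C_\ell)$ cycles of length $\ell$ if and only if it is isomorphic to a member of $\G$. Moreover, $f(n,C_\ell)=F_\ell(m_1,\dots,m_k)$, where $F_\ell$ is the polynomial in~\eqref{F} and the $m_i$ are integers with sum $n-k-2$ satisfying \textup{(ii)} and \textup{(iii)}.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x in {-5,-4,-3,-2,-1,1,2,3,4,5}{\draw (0,1.6)--(\x,0)--(0,-1.6);\fill (\x,0) circle (2.5pt);}
\draw[very thick] (-5,0)--(-1,0) (1,0)--(5,0) (0,1.6)--(0,-1.6);
\fill (0,1.6) circle (2.5pt) node[above]{$x_i$};
\fill (0,-1.6) circle (2.5pt) node[below]{$x_{i+1}$};
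\node[left] at (-5,0) {$p$};\node[right] at (5,0) {$q$};
\end{tikzpicture}
\caption{One of the $k$ sectors of $\Gst$, with $s_i=t_i=4$.}\label{fig}
\end{figure}

\begin{corollary}\label{cor}
Let $\pi(r)=\lfloor\frac r3\rfloor\lfloor\frac{r+1}3\rfloor\lfloor\frac{r+2}3\rfloor$. For all large $n$,
\begin{align*}
f(n,C_6)&=\pi(n-11)+4n^2-14n+32,\\
f(n,C_7)&=6\pi(n-5)+8\lfloor (n-5)^2/3\rfloor+6n^2-10n-130.
\end{align*}
For every fixed $k\ge4$,
\begin{align*}
f(n,C_{2k})&=(n/k)^k+(2k^2-k-2)(n/k)^{k-1}+O(n^{k-2}),\\
f(n,C_{2k+1})&=2k(n/k)^k+2k(k^2-k-1)(n/k)^{k-1}+O(n^{k-2}).
\end{align*}
\end{corollary}

In contrast with pentagons, the assumption that $n$ is large cannot be dropped. The family $\G$ is nonempty as soon as $n$ is about $\ell^2$, but $n_0(\ell)$ grows at least cubically.

\begin{proposition}\label{small}
If $\ell$ is sufficiently large and $n=k^3+k+2$, then no member of $\G$ has $f(n,C_\ell)$ cycles of length $\ell$.
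\end{proposition}

We do not determine the least possible $n_0(\ell)$, and we leave open whether it is polynomial in $\ell$.

For an arbitrary planar graph $H$, the order of magnitude of $f(n,H)$ was found by Huynh, Joret and Wood~\cite{HJW}. Exact results for large $n$ are known in some related problems. Savery~\cite{Sav} determined the maximum number of induced $6$-cycles. Wang, Gy\H{o}ri and He~\cite{WGH} determined the maximum number of copies of $C_{2k+1}$ in planar graphs with no shorter odd cycle.

We use the following notation. The number of copies of $H$ in $G$ is $\N(H,G)$. The length of a path is its number of edges, and $P_r$ is the path on $r$ vertices. Except in the proof of Proposition~\ref{small}, the length $\ell\ge6$ is fixed, implicit constants may depend on it, and $o(\cdot)$ refers to an arbitrary sequence of graphs with $n\to\infty$. We put $N=n/k$, and we let $\kappa=1$ for even $\ell$ and $\kappa=2k$ for odd $\ell$. We write $r_+=\max\{r,0\}$, and we set $\omega_1=1$ and $\omega_j=2$ for $j\ge2$. The coefficient of $z^j$ in a power series $A$ is $[z^j]A$.

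\section{Proof of the main result}

\subsection{Outline of the proof}

Subsection~\ref{planar} collects lemmas on planar graphs. In Subsection~\ref{stab} we show that a nearly extremal graph has $k$ cyclically ordered vertices, consecutive ones having about $N$ common neighbors. In Subsection~\ref{family} we count cycles in the graphs $\Gst$ and show that the members of $\G$ are the best among them. In Subsection~\ref{proof} we estimate the number of cycles in an arbitrary extremal graph up to the second-order term. The error is small compared with the cost of deviating from the construction, and this forces the graph to be some $\Gst$. Corollary~\ref{cor} and Proposition~\ref{small} are proved last.

\subsection{Properties of planar graphs}\label{planar}

The case $L=3$ of the first lemma is a variant of a lemma in~\cite{GPSTZ}.

\begin{lemma}\label{paths}
Let $x\ne x'$ be vertices of a planar graph, and let $U$ be a set of other vertices. For fixed $L$, there are $O((|U|+1)^{\lfloor L/2\rfloor})$ paths of length $L$ from $x$ to $x'$ with all internal vertices in $U$. For $L=3$ there are at most $2|U|$.
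\end{lemma}

\begin{proof}
Such a path is determined by $\lfloor (L-1)/2\rfloor$ directed edges inside $U$ and, if $L$ is even, one more vertex. Now let $L=3$. We may assume that $U$ consists of a set $T$ of $a$ vertices adjacent to both $x$ and $x'$, and of $b$ vertices adjacent to exactly one of them. Euler's formula, applied to $U\cup\{x,x'\}$ and to $T\cup\{x,x'\}$, shows that $U$ spans at most $a+2b$ edges and $T$ spans at most $a$. An edge is the middle edge of two of our paths if it lies in $T$, and of at most one otherwise.
\end{proof}

\begin{lemma}\label{branch}
Let $B$ be a set of vertices of a planar graph $G$. A family of disjoint connected subgraphs of $G-B$, each having at least three neighbors in $B$, has at most $2|B|$ members.
\end{lemma}

\begin{proof}
Contracting the $r$ members gives a planar bipartite graph with $r+|B|$ vertices and at least $3r$ edges. Hence $3r\le2(r+|B|)$.
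\end{proof}

\begin{lemma}\label{sources}
Let $G$ be an $n$-vertex planar graph.
\begin{itemize}
\item[(a)] $G$ has $O(n^k)$ cycles of length $\ell$, and a vertex of degree $d$ lies on $O((d+1)n^{k-1})$ of them.
\item[(b)] Suppose that all vertices outside a set $B$ have degree at most $d$. With $O((d+|B|+1)n^{k-1})$ exceptions, the vertices of $B$ cut every $\ell$-cycle as follows. For even $\ell$, the pieces are $k$ paths of length $2$. For odd $\ell$, they are either $k-1$ paths of length $2$ and one of length $3$, or $k$ paths of length $2$ and one edge.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G$ is $5$-degenerate, it has an acyclic orientation with outdegrees at most $5$. Call a vertex of a cycle a \emph{source} or a \emph{sink} if both of its edges on the cycle leave it or enter it, respectively. Sources and sinks alternate, so an $\ell$-cycle has at most $k$ sources. Every vertex of the cycle is reached from a source by a directed path of length less than $\ell$. Thus the sources determine the cycle up to $O(1)$ choices. In particular, there are $O(n^k)$ cycles, and $O(n^{k-1})$ of them have fewer than $k$ sources.

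A cycle with $k$ sources has $k$ sinks and $\ell-2k\le1$ further vertices. Each of its vertices is a source or is adjacent to one, which proves (a).

Each sink of such a cycle is adjacent to one source and is reached from another in at most two steps. If the sink is outside $B$, there are $O(n)$ choices for the latter source and the sink, and then at most $d$ for the former source. So $O(dn^{k-1})$ of these cycles have a sink outside $B$. Also, $O(|B|n^{k-1})$ of them have a source in $B$. The remaining cycles have the form described in (b).
\end{proof}

Let $X=\{x_1,\dots,x_k\}$ be any $k$ cyclically ordered vertices of an $n$-vertex graph; we again call them hubs. Let $T_i$ be the set of common neighbors of $x_i$ and $x_{i+1}$ outside $X$, and let $a_i=|T_i|$. Let $b_i$ be the number of paths of length $3$ from $x_i$ to $x_{i+1}$ with no internal hub. Let $R$ be the set of vertices outside $X\cup T_1\cup\dots\cup T_k$, and put
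\[
\rho=|R|,\qquad \lambda=n+k-2-\sum_i a_i .
\]
In a graph $\Gst$ with no empty leg we have $a_i=m_i+2$, $b_i=2(m_i-2)+8=2a_i$ and $\lambda=\rho=0$. The next lemma shows that $\lambda$ controls the deviation from this structure.

\begin{lemma}\label{disc}
If a planar graph $G$ contains the cycle $x_1\dots x_kx_1$, then
\[
\lambda\ge\rho\qquad\text{and}\qquad\sum_i(b_i-2a_i)\le4\lambda .
\]
If $\lambda=0$, then $G$ is a spanning subgraph of some $\Gst$ with the same hubs.
\end{lemma}

\begin{proof}
Embed $G$ in the sphere and consider one of the two discs bounded by the cycle. Let it have $n'$ inner vertices, $\rho'$ of them in $R$. For an inner vertex $v$, let $d_X(v)$ be the number of adjacent hubs and $w(v)$ the number of sets $T_i$ containing $v$. Put $\lambda'=n'+k-1-\sum_vw(v)$. The values of $\lambda'$ for the two discs add up to $\lambda$.

Call $v$ \emph{full} if $d_X(v)=k$. A full vertex has $w(v)=d_X(v)$, and any other vertex with $d_X(v)\ge1$ has $w(v)\le d_X(v)-1$. Replace the other disc by a single vertex adjacent to all hubs. The edge bound for planar bipartite graphs then gives $\sum_{v\in Y}(d_X(v)-2)\le k-2$ for every set $Y$ of inner vertices. In particular, the number $\phi$ of full vertices is at most $1$. Taking for $Y$ the inner vertices outside $R$, we obtain $\sum_vw(v)\le n'-\rho'+k-2+\phi$, that is,
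\begin{equation}\label{lam}
\lambda'\ge\rho'+1-\phi .
\end{equation}
Thus $\lambda\ge\rho$.

Let $W$ be the set of inner vertices adjacent to a hub, and let it span $e(W)$ edges. Euler's formula gives $e(W)+\sum_{v\in W}d_X(v)\le3|W|+k-3$. Since $\sum_{v\in W}d_X(v)\ge\sum_vw(v)+|W|-1$, we get
\[
e(W)\le n'-1+\lambda'.
\]
For an ordered pair $(u,v)$ of adjacent vertices of $W$, consider the indices $i$ for which $x_iuvx_{i+1}$ is a path. Any two such indices $i,j$ are consecutive, since otherwise $x_iux_j$ and $x_{i+1}vx_{j+1}$ would cross. If there were three, then $k=3$ and both $u$ and $v$ would be full. So there are at most two, and if there are two, then $u\in T_{i-1}$ and $v\in T_i$ for some $i$.

We claim that for each $i$ at most two ordered pairs have the latter property. The triangles $x_{i-1}x_iu$, with $u\in T_{i-1}$ in the disc, are nested. List their apexes as $u_1,u_2,\dots$, starting with the outermost, and list the vertices of $T_i$ in the disc as $v_1,v_2,\dots$ in the same way. For $j\ge2$ the vertex $u_j$ lies inside the triangle $x_{i-1}x_iu_1$. Hence it is not in $T_i$, and it can have a neighbor in $T_i$ only if $j=2$ and that neighbor is $u_1$. The symmetric statement holds for $v_j$. So if $u_1\ne v_1$, the only possible pair is $(u_1,v_1)$. If $u_1=v_1$, the only possible pairs are $(u_2,v_1)$ and $(u_1,v_2)$. This proves the claim.

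The disc therefore contributes at most $2e(W)+2k\le2n'+2k-2+2\lambda'$ to $\sum b_i$. Adding the two discs gives $\sum b_i\le2n+2k-4+2\lambda=2\sum a_i+4\lambda$.

Finally, let $\lambda=0$. By~\eqref{lam}, $R$ is empty and each disc has a full vertex. These two vertices and the hubs span $D_{k+2}$. Every other vertex lies in a face of $D_{k+2}$ and is adjacent to both hubs of that face. By nesting, the vertices in each face can be completed to a leg.
\end{proof}

\subsection{Stability}\label{stab}

Let $\mu$ assign nonnegative weights to the edges of a finite complete graph. For a subgraph $H'$, let $\mu(H')$ be the product of the weights of its edges. Let $\beta(\mu;H)$ be the sum of $\mu(H')$ over all copies $H'$ of $H$. For odd $\ell$ we need the following inequality.

\begin{theorem}[Liu and Wu~\cite{LW}]\label{LW}
If $k\ge3$ and $\mu$ has total weight at most $1$, then
\[
k\beta(\mu;C_k)+\beta(\mu;P_{k+1})\le k^{1-k}.
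\]
\end{theorem}

It is stated in~\cite{LW} for total weight $1$, and the version above follows by scaling. Lv et al.~\cite{Lv} proved that $\beta(\mu;C_k)\le k^{-k}$ and found the case of equality. We need a stable form of their result. As in their proof, we expose a cycle one vertex at a time and apply the AM--GM inequality. Averaging over the starting edge provides the stability.

\begin{lemma}\label{weighted}
If $\mu$ has total weight at most $1$ and $\beta(\mu;C_k)\ge k^{-k}-o(1)$, then there is a $k$-cycle all of whose edges have weight $1/k+o(1)$.
\end{lemma}

\begin{proof}
Putting any missing weight on a new isolated edge, we may assume that the total is $1$. Choose an ordered pair $(v_1,v_2)$ with probability $\mu(v_1v_2)/2$. For $j=2,\dots,k-1$, let $d_j$ be the total weight of the edges from $v_j$ to vertices outside $\{v_1,\dots,v_j\}$. Stop if $d_j=0$, and otherwise choose such a vertex $v_{j+1}$ with probability $\mu(v_jv_{j+1})/d_j$.

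Let $C$ be a $k$-cycle with $\mu(C)>0$, and let $\tau(C)$ be the total weight of the edges not in $C$. Each of the $2k$ labelings $v_1\dots v_k$ of $C$ is produced with probability
\[
\frac{\mu(C)}{2\mu(v_kv_1)d_2\cdots d_{k-1}}\ge\frac{\mu(C)}2\Bigl(\frac{k-1}{S}\Bigr)^{k-1},\qquad\text{where } S=\mu(v_kv_1)+d_2+\dots+d_{k-1}.
\]
No edge is counted twice in $S$. An edge of $C$ is omitted when it is $v_1v_2$. A chord is omitted when it contains $v_1$. Any other edge is omitted when it avoids $v_2,\dots,v_{k-1}$. Thus an edge of $C$ is omitted for a proportion $1/k$ of the labelings, and every other edge for a proportion at least $2/k$. So the average of $S$ is at most $(k-1-\tau(C))/k$. By convexity, some labeling of $C$ is produced with probability at least $k^k\mu(C)(1+\tau(C))$. Hence
\[
\sum_C\mu(C)(1+\tau(C))\le k^{-k}.
\]
By the hypothesis, some $C$ has $\tau(C)=o(1)$. The other cycles contribute at most $\tau(C)$ to $\beta(\mu;C_k)$, so $\mu(C)\ge k^{-k}-o(1)$. As the $k$ weights on $C$ have sum at most $1$, each is $1/k+o(1)$.
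\end{proof}

The passage to weights in the next proof follows the idea of the reductions in~\cite{CM1,HMW}. We give a direct argument, because we need information about the original graph.

\begin{lemma}\label{stability}
If $G$ is an $n$-vertex planar graph with $\N(C_\ell,G)\ge(\kappa-o(1))N^k$, then hubs $x_1,\dots,x_k$ can be chosen so that $a_i=(1+o(1))N$ for all $i$ and $\rho=o(n)$.
\end{lemma}

\begin{proof}
Let $d_1\ge d_2\ge\cdots$ be the degrees. Their sum is less than $6n$, so some $j\le\sqrt n$ satisfies $jd_j\le12n/\log n$. Let $B$ consist of the first $j$ vertices. Take a maximal family of disjoint paths in $G-B$, each with at most three vertices and at least three neighbors in $B$. Let $Z$ be the set of their vertices. Lemma~\ref{branch} gives $|Z|\le6j$. By Lemma~\ref{sources}, all but $o(n^k)$ of the $\ell$-cycles avoid $Z$ and have the form in part (b) of that lemma.

For a pair $e=xx'$ in $B$, consider the paths of length $2$ or $3$ from $x$ to $x'$ with no internal vertex in $B\cup Z$. Let $n\mu(e)$ be the number of those of length $2$. Let $n\nu(e)$ be the number of vertices that are internal to at least one of the paths. Then $\mu\le\nu$. If a vertex were counted by $\nu$ for two pairs, the interiors of the two paths would together form a path that could be added to our family. Hence $\nu$ has total weight at most $1$.

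If $\ell$ is even, then $\N(C_\ell,G)\le(\beta(\mu;C_k)+o(1))n^k$, and Lemma~\ref{weighted} gives a $k$-cycle on which $\mu=1/k+o(1)$. If $\ell$ is odd, put
\[
\Sigma=\sum_{C}\sum_{e\in E(C)}\nu(e)\mu(C-e)\le k\beta(\nu;C_k),
\]
where $C$ runs over the $k$-cycles on $B$. Lemma~\ref{paths} and Theorem~\ref{LW} give
\[
2k^{1-k}-o(1)\le2\Sigma+\beta(\mu;P_{k+1})\le\Sigma+k^{1-k}.
\]
Thus $\Sigma\ge k^{1-k}-o(1)$, and Lemma~\ref{weighted} gives a $k$-cycle $C$ on which $\nu=1/k+o(1)$. The other cycles contribute $o(1)$ to $\Sigma$. Since $\mu\le\nu$, the lower bound on $\Sigma$ forces $\mu=1/k+o(1)$ on $C$.

In both cases, take the vertices of this cycle as hubs. Then $a_i\ge(1-o(1))N$. By Lemma~\ref{branch}, at most $2k$ vertices lie in more than one $T_i$. The assertions follow.
\end{proof}

\subsection{Cycles in the graphs $\Gst$}\label{family}

Deleting the hubs and poles from a cycle of $\Gst$ leaves subpaths of legs. Such a subpath is a \emph{link} if the cycle attaches it to two hubs, an \emph{arm} if it is attached to a pole and a hub, and a \emph{loop} if both ends are attached to one hub. We regard the attachments as part of the data, so a link with $j$ vertices accounts for $j+1$ edges of the cycle. A leg with $r$ vertices contains $\omega_j(r-j+1)_+$ links with $j$ vertices. For each $1\le j\le r$ it contains one arm with $j$ vertices to each of its two hubs.

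\begin{lemma}\label{legs}
Suppose that $m_j=(1+o(1))N$ for all $j$, and that $n$ is large. Fix $i$, the sum $m=m_i$, and all legs of other indices. Let $c(s,t)$ be the number of $\ell$-cycles when $(s_i,t_i)=(s,t)$. Then $c(s,t)$ has the same value $c^*$ whenever $\min\{s,t\}\ge\ell-3$. We have $c(s,t)<c^*$ if $\min\{s,t\}\le\ell-5$, and also if $\min\{s,t\}=\ell-4$ and no leg is empty.
\end{lemma}

\begin{proof}
We sort the cycles by their intersection with the two legs of index $i$.

First, $2(s-\ell+2)_++2(t-\ell+2)_+$ cycles consist of a loop and a hub.

Second, a cycle may consist of two links and their hubs. If $j+j'=\ell-2$, the number of ordered pairs of disjoint subpaths with $j$ and $j'$ vertices is
\[
2\binom{(s-\ell+4)_+}2+2\binom{(t-\ell+4)_+}2+(s-j+1)_+(t-j'+1)_++(s-j'+1)_+(t-j+1)_+ .
\]
It is to be multiplied by $\omega_j\omega_{j'}/2$ and summed over $j,j'\ge1$. Without the positive parts, the displayed expression equals
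\begin{equation}\label{twolinks}
(m-2\ell+8)(m-\ell+3)+2(j-1)(j'-1).
\end{equation}

Every other cycle has, in these two legs, at most one link and at most one arm at each pole. Let $j,j_p,j_q$ be their numbers of vertices, with $0$ denoting absence. The \emph{pattern} of the cycle consists of these numbers, the hubs to which the arms are attached, and the part of the cycle outside the two legs. A pattern occurs only if $j_p\le s$ and $j_q\le t$. Subject to this, it occurs once if $j=0$, and otherwise
\[
\omega_j\bigl((s-j_p-j+1)_++(t-j_q-j+1)_+\bigr)\quad\text{times}.
\]

Let $c^*$ be the total obtained by erasing all positive parts and ignoring the conditions $j_p\le s$ and $j_q\le t$. It depends only on $m$. By symmetry we assume $s\ge t$, so $s$ is large. Then $c^*-c(s,t)$ is a \emph{gain}, from the patterns with $j_q>t$, minus a \emph{loss}, from erasing the positive parts involving $t$ in the remaining terms.

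\medskip
\textbf{Case 1.} $t\ge\ell-4$.

A pattern with both a link and an arm has $j+j_q\le\ell-3$, so it contributes to neither gain nor loss. The cycles with two links do not contribute either. For $t\ge\ell-2$ there is no gain or loss at all. For $t=\ell-3$ the loops lose $2$, and the two patterns with $j_q=\ell-2$ gain $2$.

Let $t=\ell-4$ and suppose that no leg is empty. The loops lose $4$, and the pattern formed by a link and the edge $x_ix_{i+1}$ loses $2$. The patterns with $j_q=\ell-2$ gain $2$. Those with $j_q=\ell-3$ gain $6$, since each of $x_i$ and $x_{i+1}$ has three common neighbors with $q$ outside the two legs. Hence $c^*-c(s,t)=2$.

\medskip
\textbf{Case 2.} $t\le\ell-5$.

Write $\ell-t-3=2r+\delta$ with $\delta\in\{0,1\}$. Then $r\ge1$ and $r+\delta\le k-1$. Every pattern with $j_q>t$ makes a positive contribution to the gain. Take an arm from $q$ with $t+1$ vertices, attached to either hub. Continue around the rim in either direction with $r$ links, and return to $q$ by an edge. If $\delta=1$, either let one link have two vertices, or insert one rim edge in any of $r+1$ positions. This shows that the gain is at least
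\[
(4-o(1))N^r\ \text{ if }\delta=0,\qquad (12r+4-o(1))N^r\ \text{ if }\delta=1 .
\]

Up to $O(1)$, the loss comes from links with $j$ vertices in the short leg, where $j+j_q\ge t+2$. It equals $2(j+j_q-t-1)$ for each way of completing the link and the arm, if any, to an $\ell$-cycle. Here a second link in the long leg counts as a completion. There are $O(n^{r-1})$ completions with fewer than $r$ links. If $j_q\ge1$, a completion is a path of length at most $2r$ from a hub to $q$, so it has fewer than $r$ links.

If $j_q=0$, a completion is a path of length $\ell-j-1\le2r+\delta$ from $x_i$ to $x_{i+1}$. If it has $r$ links, it avoids the poles. It is then either a single link in the long leg, or it goes around the rim in $k-1$ steps. For $\delta=0$ this requires $j=t+2$ and $r\in\{1,k-1\}$, so the loss is at most $(2+o(1))N^r$. For $\delta=1$, single links occur only if $r=1$, and they cause a loss of $(2\cdot2+4+o(1))N$. Going around the rim requires $r=k-2$, $j=t+2$ and one rim edge, and causes a loss of $(2r+2+o(1))N^r$. Since $2<4$ and $2r+10<12r+4$, the gain exceeds the loss.
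\end{proof}

We now count the $\ell$-cycles when all legs have at least $\ell$ vertices. Define the power series
\[
y=\frac z{1-z},\quad g=1+2y,\quad h=g^2-y^2,\quad \zeta=z^2g(1+y),\quad E_i=z+z^2\bigl(m_ig-4y(1+y)\bigr).
\]
Then $E_i$ counts, by length, the rim edge $x_ix_{i+1}$ and the links of index $i$.

A cycle with at least three vertices in $D_{k+2}$ arises from a unique cycle $K$ of $D_{k+2}$ by replacing some rim edges with links and some edges at the poles with arms. A \emph{routing} of $K$ assigns to each of its edges at a pole either nothing or one of the two legs in the faces beside that edge, no leg being assigned twice. Let $r_i\in\{0,1,2\}$ be the number of assigned legs of index $i$. An arm with $j$ vertices adds $j$ to the length, and it replaces $m_i$ by $m_i-j$ in the count of available links. Since $\sum_{j\ge1} z^j(E_i-jz^2g)=y(E_i-\zeta)$, the cycles arising from $K$ are counted by
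\[
W(K)=z^{2|V(K)\cap\{p,q\}|}\sum_{\text{routings}}y^{r_1+\dots+r_k}\prod_{i:\ x_ix_{i+1}\in E(K)}(E_i-r_i\zeta).
\]

Among the other $\ell$-cycles, $2k(\ell-1)$ meet $D_{k+2}$ in one hub and one pole. The rest are formed by a loop, by a link and a rim edge, or by two links. By~\eqref{twolinks}, there are $Q(m_i)$ of these at index $i$, where
\[
Q(m)=4m-8\ell+20+2(\ell-4)(m-2\ell+8)(m-\ell+3)+4\binom{\ell-3}3 .
\]
The total number of $\ell$-cycles is therefore
\begin{equation}\label{F}
F_\ell(m_1,\dots,m_k)=[z^\ell]\sum_KW(K)+\sum_{i=1}^kQ(m_i)+2k(\ell-1),
\end{equation}
where $K$ runs over all cycles of $D_{k+2}$. The first term is multilinear in the $m_i$. The polynomial $F_\ell$ is invariant under rotations and reflections of the indices, and its only term of degree at least $k$ is $\kappa m_1\cdots m_k$.

\begin{lemma}\label{taylor}
Let $P(u_1,\dots,u_k)$ be a fixed polynomial, invariant under cyclic shifts, whose only term of degree at least $k$ is $\kappa u_1\cdots u_k$. If $u_i=(1+o(1))N$ for all $i$ and $\bar u$ is their mean, then
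\[
P(u_1,\dots,u_k)=P(\bar u,\dots,\bar u)-(\kappa/2+o(1))N^{k-2}\sum_i(u_i-\bar u)^2 .
\]
\end{lemma}

\begin{proof}
Apply Taylor's formula at $(\bar u,\dots,\bar u)$. The linear term vanishes, since all first partial derivatives agree there. Between the two points, the mixed second derivatives are $(\kappa+o(1))N^{k-2}$ and the pure ones are $o(N^{k-2})$. Finally, $\sum_{i\ne j}(u_i-\bar u)(u_j-\bar u)=-\sum_i(u_i-\bar u)^2$.
\end{proof}

\begin{lemma}\label{best}
For large $n$, all members of $\G$ have the same number of $\ell$-cycles, given by~\eqref{F}. Every other $n$-vertex graph $\Gst$ with $m_i=(1+o(1))N$ for all $i$ has fewer.
\end{lemma}

\begin{proof}
Split the numbers $m_i$ evenly between their legs one at a time, starting with the indices that have a leg of at most $\ell-5$ vertices. By Lemma~\ref{legs}, the original number of $\ell$-cycles equals $F_\ell(m_1,\dots,m_k)$ if (i) holds, and is smaller otherwise.

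Among integer vectors with a given sum, those satisfying (ii) minimize $\sum(m_i-\bar m)^2$. The minimum is $O(1)$, and all other vectors exceed it by at least $2$. So by Lemma~\ref{taylor}, a vector violating (ii) gives a smaller value of $F_\ell$ than any vector satisfying it. This finishes the proof for $k=3$, where (iii) is automatic.

Let $k\ge4$. The coefficient of $\prod_{r\ne i,j}m_r$ in $F_\ell$ is $[z^\ell](z^2g)^{k-2}\Gamma_{ij}$. Here $\Gamma_{ij}$ collects the contributions of the cycles $K$ that contain all rim edges except possibly $x_ix_{i+1}$ and $x_jx_{j+1}$. Let $E_*$ be the value of $E_i$ at $m_i=0$. We distinguish whether $K$ contains two, one or none of these two edges. For nonconsecutive $i$ and $j$ this gives
\[
\Gamma_{ij}=E_*^2+4z^2hE_*+\bigl(2z^4h^2+2z^4g^4\bigr).
\]
The last two terms correspond to the two ways of pairing the ends of the two rim arcs. For $j=i+1$ it gives
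\[
\Gamma_{ij}=E_*^2+4z^2(hE_*-gy\zeta)+\bigl(2z^4h^2+2z^2g^2\bigr).
\]
Here the last two terms correspond to $x_{i+1}\in K$ and $x_{i+1}\notin K$. Thus the coefficient is the same for all nonconsecutive pairs, and for consecutive pairs it is larger by
\[
\theta=2[z^{\ell-2k+2}]\,g^k\bigl(1-z^2g^2-2z^2y(1+y)\bigr).
\]
We have $g^k=1+2kz+2k^2z^2+\frac{4k^3+2k}3z^3+\cdots$, and the last factor is $1-z^2-6z^3-\cdots$. So $\theta=4k^2-2$ for even $\ell$ and $\theta=\frac83(k^3-k)-12$ for odd $\ell$. In both cases $\theta>0$.

The multilinear terms of degrees $k$ and $k-1$ are symmetric by cyclic invariance. Consequently $F_\ell$ is the sum of a symmetric polynomial, the polynomial $\theta\sum_i\prod_{r\ne i,i+1}m_r$, and a cyclically invariant polynomial of degree at most $k-3$. Let all $m_i$ lie in $\{a,a+1\}$, with their sum fixed. By Taylor's formula on the diagonal, rearranging them changes the third summand by $O(n^{k-5})$. If $\chi$ is the number of indices with $m_i\ne m_{i+1}$, the second summand equals
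\[
\theta\, m_1\cdots m_k\Bigl(\sum_i m_i^{-2}-\frac{\chi}{2a^2(a+1)^2}\Bigr).
\]
Decreasing $\chi$ increases this by $\Omega(n^{k-4})$. Hence $F_\ell$ is largest exactly when $\chi$ is smallest, which is condition (iii). The vectors satisfying (ii) and (iii) are rotations of one another.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

Let $G$ be an $n$-vertex plane graph with $f(n,C_\ell)$ cycles of length $\ell$. By Lemma~\ref{best} it has at least $(\kappa-o(1))N^k$ of them. Choose hubs as in Lemma~\ref{stability}, so that $a_i=(1+o(1))N$ and $\rho,|\lambda|=o(n)$. Let $I$ be the set of indices $i$ for which $x_ix_{i+1}$ is not an edge. Our aim is to show that $\lambda=0$ and $I=\emptyset$.

\medskip
\textbf{Step 1.} We show that
\begin{equation}\label{defect}
\lambda\ge\rho\qquad\text{and}\qquad\sum_i(b_i-2a_i)\le4\lambda+2|I| .
\end{equation}

Let $i\in I$. The edges between $\{x_i,x_{i+1}\}$ and $T_i$ divide the sphere into $a_i$ quadrilaterals. A quadrilateral with a vertex of some $T_j$ in its interior also has a hub in its interior. So at most $\rho+k$ of them have an interior vertex. By Lemma~\ref{branch}, at most $4k$ of them have a corner in $T_i$ adjacent to a third hub. Choose a quadrilateral $x_iux_{i+1}v$ of neither kind. Delete its diagonal $uv$ if present, and draw $x_ix_{i+1}$. This preserves $\lambda$, $\rho$ and every $a_j$, and it decreases $\sum b_j$ by at most $2$. After doing so for every $i\in I$, we obtain~\eqref{defect} from Lemma~\ref{disc}.

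\medskip
\textbf{Step 2.} We bound the number of $\ell$-cycles of $G$ in terms of the $a_i$ and $b_i$.

Take a maximal family of disjoint vertices and edges of $G-X$, each having at least three neighbors in $X$. Let $S$ consist of $R$ and the vertices of this family. By Lemma~\ref{branch}, $|S|\le\rho+4k$. Since $G$ has no $K_{3,3}$, a vertex outside $X$ has at most two neighbors in each $T_i$. It therefore has at most $2k$ neighbors outside $X\cup S$. Hence the set $U$ of vertices within distance $\ell$ of $S$ in $G-X$ has size $O(\rho+1)$.

A path in $G-X$ on at most $\ell$ vertices either lies in $U$ or avoids $S$. If it avoids $S$, then by maximality of the family there is an $i$ such that each of its vertices is adjacent to $x_i$, $x_{i+1}$ and no other hub. Each $G[T_i]$ has maximum degree at most $2$. Together with Lemma~\ref{sources}(a), this shows that $O(n+(\rho+1)^k)$ cycles of length $\ell$ contain at most one hub.

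Every other cycle is cut by its hubs into \emph{segments}. Call a segment \emph{ordinary} if its interior is nonempty and avoids $S$. An ordinary segment joins some $x_i$ to $x_{i+1}$ through $T_i$. For given $i$, at most $\omega_ja_i$ of them have $j$ internal vertices. By Lemma~\ref{paths}, there are $O((\rho+1)^{\lfloor L/2\rfloor})$ other segments of length $L$. In particular,
\begin{equation}\label{bi}
b_i-2a_i\le O(\rho+1).
\end{equation}
Ordinary segments have length at least $2$, so $O(n^r(\rho+1)^{k-r})$ cycles have exactly $r$ of them. Thus all but $O((\rho+1)^2n^{k-2})$ of the $\ell$-cycles have at least $k-1$ ordinary segments.

If two of these segments have the same index, they form the whole cycle, and so $k=3$. The number of such cycles is at most $\gamma\sum a_i^2$, where
\[
\gamma=\tfrac12\sum_{j+j'=\ell-2}\omega_j\omega_{j'}=2(\ell-4)\ \text{ if }k=3,\qquad \gamma=0\ \text{ if }k\ge4 .
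\]
Otherwise the cycle passes through all hubs in their cyclic order, and at most one of its segments is an edge. Put $A_i=\prod_{j\ne i}a_j=(1+o(1))N^{k-1}$.

\medskip
\textbf{Case 1.} $\ell=2k$.

At most $a_1\cdots a_k$ cycles have all segments of length $2$. If instead the edge $x_ix_{i+1}$ is a segment, the other segments are ordinary, one of length $3$ and the rest of length $2$. There are at most $\alpha A_i$ such cycles, where $\alpha=2(k-1)$.

\medskip
\textbf{Case 2.} $\ell=2k+1$.

At most $\sum b_iA_i=\kappa a_1\cdots a_k+\sum(b_i-2a_i)A_i$ cycles have no segment of length $1$. If the edge $x_ix_{i+1}$ is a segment, the other segments are ordinary. They have length $2$, except for one of length $4$ or two of length $3$. There are at most $\alpha A_i$ such cycles, where now $\alpha=2(k-1)+4\binom{k-1}2=2(k-1)^2$.

\medskip
Let $\Phi(a_1,\dots,a_k)=\kappa a_1\cdots a_k+\alpha\sum A_i+\gamma\sum a_i^2$. In both cases we have shown that
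\begin{equation}\label{count}
\N(C_\ell,G)\le\Phi(a_1,\dots,a_k)-\alpha\sum_{i\in I}A_i+(\ell-2k)\sum_i(b_i-2a_i)A_i+O\bigl((\rho+1)^2n^{k-2}\bigr).
\end{equation}

\medskip
\textbf{Step 3.} We compare $G$ with the construction.

Put $a^*=(n+k-2)/k$ and $M=\Phi(a^*,\dots,a^*)$. In a member of $\G$ we have $b_i=2a_i$ and $|a_i-a^*|<1$, and there are $\omega_ja_i-O(1)$ links of index $i$ with $j$ vertices. Choose segments in this graph as in Step~2, using links as the ordinary segments. Every vertex other than a hub lies on $O(1)$ segments, and segments of different indices can meet only if one of them contains a pole. So all but $O(n^{k-2})$ choices give a cycle. With Lemma~\ref{taylor}, this yields
\begin{equation}\label{lower}
\N(C_\ell,G)=f(n,C_\ell)\ge M-O(n^{k-2}).
\end{equation}

We return to $G$. The mean of the $a_i$ is $a^*-\lambda/k$, so Lemma~\ref{taylor} gives
\[
\Phi(a_1,\dots,a_k)\le M-(\kappa-o(1))\lambda N^{k-1}.
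\]
Let $A=\min A_i$. Since $0\le A_i-A=o(n^{k-1})$, the bounds~\eqref{defect} and~\eqref{bi} give
\[
\sum_i(b_i-2a_i)A_i\le(4\lambda+2|I|)A+o\bigl((\lambda+1)n^{k-1}\bigr).
\]
The error term in~\eqref{count} is also $o((\lambda+1)n^{k-1})$, because $\rho\le\lambda$ and $\rho=o(n)$. For odd $\ell$ we have $\kappa-4\ge2$ and $\alpha-2\ge6$. Hence, for either parity,
\[
\N(C_\ell,G)\le M-(\lambda+|I|)N^{k-1}+o\bigl((\lambda+1)n^{k-1}\bigr).
\]
As $\lambda$ is a nonnegative integer, comparison with~\eqref{lower} shows that $\lambda=0$ and $I=\emptyset$ for large $n$.

By Lemma~\ref{disc}, $G$ is a spanning subgraph of some $G'=\Gst$ with $m_i=a_i-2=(1+o(1))N$. Then $G'$ is also extremal, so $G'\in\G$ by Lemma~\ref{best}. Every face of the triangulation $G'$ contains a hub, so every edge lies in the wheel formed by a hub and its neighbors. These wheels have more than $\ell$ vertices, and therefore every edge of $G'$ lies on an $\ell$-cycle. It follows that $G=G'$. By Lemma~\ref{best}, all members of $\G$ are extremal and $f(n,C_\ell)$ is given by~\eqref{F}.\qed

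\subsection{Proofs of Corollary~\ref{cor} and Proposition~\ref{small}}

\begin{proof}[Proof of Corollary~\ref{cor}]
For a member of $\G$, the bounds~\eqref{count} and~\eqref{lower} give $f(n,C_\ell)=M+O(n^{k-2})$. For $k\ge4$ this equals $\kappa N^k+(\kappa(k-2)+\alpha k)N^{k-1}+O(n^{k-2})$, as claimed.

Let $k=3$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in the $m_i$. The $22$ cycles of $D_5$ fall into five classes, according to their numbers of poles and hubs. The table gives the size of each class and its total contribution to~\eqref{F}; the indices $i,j$ are those of the rim edges of $K$.
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|l|l|l}
poles, hubs & size & $W(K)$ & $\ell=6$ & $\ell=7$\\\hline
$0,3$ & 1 & $E_1E_2E_3$ & $\sigma_3+4\sigma_2-6\sigma_1-24$ & $6\sigma_3+4\sigma_2-30\sigma_1+12$\\
$1,2$ & 6 & $z^2(hE_i-2y(1+y)\zeta)$ & $34\sigma_1-144$ & $68\sigma_1-522$\\
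$1,3$ & 6 & $z^2(hE_iE_j-gy\zeta(E_i+E_j)+y^2\zeta^2)$ & $2\sigma_2+24\sigma_1-18$ & $16\sigma_2+48\sigma_1-300$\\
$2,2$ & 3 & $z^4h^2$ & $90$ & $228$\\
$2,3$ & 6 & $z^4(h^2E_i-2ghy\zeta)$ & $2\sigma_1+48$ & $20\sigma_1+144$
\end{tabular}
\end{center}
The remaining terms of~\eqref{F} are $4\sum m_i^2-24\sigma_1+102$ for $\ell=6$ and $6\sum m_i^2-56\sigma_1+408$ for $\ell=7$. Adding up,
\[
F_6=\prod_i(m_i-2)+4\sigma_1^2+26\sigma_1+62,\qquad F_7=6\sigma_3+8\sigma_2+6\sigma_1^2+50\sigma_1-30 .
\]
Now substitute $\sigma_1=n-5$ and use (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Here $k\to\infty$ and implicit constants are absolute. Put $\delta=\ell-2k$ and $m=k^2$. In a member of $\G$ every $m_i$ equals $m$. Let $E=z+mz^2g$. Ignoring disjointness, at most $[z^\ell]E^r(zg)^{2j}$ cycles of length $\ell$ arise from a cycle $K$ of $D_{k+2}$ with $r$ rim edges and $j$ poles.

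For fixed $t$ and $j$ we have $[z^t]g^{k-j}\sim(2k)^t/t!$. Also $[z^t]g^k\le[z^t](1-z)^{-2k}\le(4k)^t/t!$ for all $t\le2k$. By dominated convergence, the rim contributes at most
\[
[z^\ell]E^k=\sum_j\binom kjm^{k-j}[z^{j+\delta}]g^{k-j}\sim(2k)^\delta m^k\sum_{j\ge0}\frac{2^j}{j!\,(j+\delta)!}.
\]
The last sum is less than $4.3$ for $\delta=0$ and less than $2.4$ for $\delta=1$.

For each $r<k$, there are $O(k)$ cycles $K$ with one pole and $r$ rim edges, and $O(k^3)$ with two poles and $r$ rim edges. At $z=2/k$ we have $g=O(1)$, $E\ge4$ and $E^k/z^\ell=O(k^\delta m^k)$. Bounding coefficients by evaluation at this point shows that all these $K$ together contribute $O(k^{\delta-1}m^k)$. Only $k^{O(1)}$ cycles have at most two vertices in $D_{k+2}$.

Now perform the construction on $n$ vertices with $k-1$ hubs, taking every $m_i\ge k^2+k+1$. For each $j\le5$, every index has at least $\omega_j(k^2+k-7)$ links with $j$ vertices. Count the $\ell$-cycles that pass through all hubs, avoid the poles and use at most one rim edge. Since $(1+1/k-7/k^2)^k\to e$, their number is at least
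\[
(e-o(1))(2k)^\delta m^k\Bigl(\frac4{(2+\delta)!}+\frac8{(3+\delta)!}\Bigr).
\]
The constant is $10e/3>4.3$ for $\delta=0$ and $e>2.4$ for $\delta=1$. So this graph has more $\ell$-cycles than any member of $\G$.
\end{proof}

\end{document}
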